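# Compressible fluids interacting with a freely deforming nonlinear shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the three-dimensional isentropic compressible Navier–Stokes equations to a closed elastic shell that may move in all three directions. The shell has inertia and no damping, and its energy is frame-indifferent and of second grade. Koiter's nonlinear energy is admissible once an arbitrarily small second-gradient and compression term is added. We construct weak solutions for every $\gamma>\frac32$ and all data of finite energy. If the shell encloses the fluid, the solution exists until the shell touches itself. If the shell is immersed in a filled container, the solution exists for all times, through self-contact and contact with the wall. For such shells this removes the restriction to normal displacements in the theory of Breit and Schwarzacher.

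*Keywords:* compressible fluids, weak solutions, nonlinear shell, unrestricted displacement, contact.

## 1. Introduction

A balloon or an airbag translates, rotates, stretches and folds. The weak theory of compressible fluids bounded by thin structures covers little of this motion, because each point of the structure has to stay on a fixed line. In this paper the deformation is an arbitrary map into $\mathbb R^3$.

### 1.1. Motivation & state of the art

In a fixed domain, weak solutions were obtained by Lions [17] for $\gamma\ge\frac95$ and by Feireisl, Novotný and Petzeltová [10] for $\gamma>\frac32$. Recent preprints reach $\gamma>\frac43$ on the torus [12] and $\gamma>\frac98$ on $\mathbb R^3$ [18].

Lengeler and Růžička [16] treated an incompressible fluid bounded by a linear Koiter shell. Breit and Schwarzacher [3] proved the compressible counterpart for $\gamma>\frac{12}7$, up to self-intersection. Their shell moves along the normal of the reference surface, and they name this as the most severe restriction of their result. Later work includes nonlinear energies [19, 4], heat conduction [4], damped plates with $\gamma>\frac32$ [22], and contact between a plate and a flat bottom [5, 21]. In all these papers the displacement is scalar.

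Weak solutions with vector-valued deformations are known in two neighbouring situations.

- Kampschulte, Schwarzacher and Sperone [14] consider a beam in a two-dimensional incompressible fluid.
- Viscoelastic bulk solids of second grade are treated in [1] for incompressible fluids, and in [2] for compressible fluids with $\gamma>\frac{12}7$. Kampschulte, Muha and Trifunović [13] continue the latter solutions through contact, with a pressure defect measure on the contact set. These arguments use the viscosity of the solid.

We know of no existence result for weak solutions with a compressible fluid and a thin shell of unrestricted displacement.

### 1.2. The model

Let $M\subset\mathbb R^3$ be a smooth closed connected surface, and let $X(t,\cdot):M\to\mathbb R^3$ be its deformation. The elastic energy is
$$K(X)=\int_M W(y,\nabla X,\nabla^2X)\,d\mathcal H^2 ,$$
with covariant derivatives on $M$. Put $J(F)=\sqrt{\det F^TF}$. The density $W\ge0$ is $C^1$ where $J>0$ and infinite where $J=0$. For some $q>2$ and $\alpha\ge\frac{2q}{q-2}$ we assume:

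- **(W1)** $W(y,RF,RH)=W(y,F,H)$ for all $R\in SO(3)$.
- **(W2)** $W(y,F,H)\ge c\,(|H|^q+J(F)^{-\alpha})-C$.
- **(W3)** For $F$ in a compact subset of $\{J>0\}$,
$$W+|D_FW|+|D_HW|^{\frac q{q-1}}\le C(1+|H|^q),$$
$$\big(D_HW(y,F,H)-D_HW(y,F,H')\big)\cdot(H-H')\ge c|H-H'|^q .$$

Koiter's nonlinear density is a nonnegative quadratic expression in the changes of the two fundamental forms, and it is convex in $H$. Adding $\epsilon(|H|^q+J^{-\alpha})$, with any $\epsilon>0$, gives (W1)–(W3).

The density $\varrho$ and the velocity $u$ of the fluid satisfy
$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)=\operatorname{div}\big(S(\mathbb Du)-a\varrho^\gamma I\big). \tag{1.1}$$
Here $a>0$, $\mathbb Du$ is the symmetric gradient, and $S(A)=2\mu A+\lambda(\operatorname{tr}A)I$ with $\mu>0$ and $\lambda+\frac23\mu>0$. The coupling conditions on $M$ are
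$$\partial_tX=u\circ X,\qquad \partial_t^2X+K'(X)=J(\nabla X)\,\big([\![S(\mathbb Du)-a\varrho^\gamma I]\!]\nu\big)\circ X . \tag{1.2}$$
The vector $\nu$ is the outer normal of the deformed shell, and the bracket is the outer minus the inner value. We consider two configurations.

- **(E) Enclosed fluid.** The fluid fills the region $\Omega_{X(t)}$ bounded by the shell, and the outer stress is zero.
- **(I) Immersed shell.** The fluid fills a smooth bounded domain $U$ on both sides of the shell, and $u=0$ on $\partial U$.

The data are an embedding $X_0\in W^{2,q}(M)$, with values in $U$ in case (I), a velocity $X_1\in L^2(M)$, a density $\varrho_0\ge0$ and a momentum $m_0$. We assume $m_0=0$ on $\{\varrho_0=0\}$ and
$$E_0=\int\Big(\frac{|m_0|^2}{2\varrho_0}+\frac{a\varrho_0^\gamma}{\gamma-1}\Big)dx+\frac12\|X_1\|_{L^2}^2+K(X_0)<\infty. \tag{1.3}$$
In case (E), $\varrho_0$ vanishes outside $\Omega_{X_0}$.

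**Theorem 1.1.** *Let $\gamma>\frac32$. For all such data, problem (I) has a weak solution on $[0,\infty)$. Problem (E) has a weak solution on an interval $[0,T_*)$, where $T_*<\infty$ only if the shell touches itself at time $T_*$. Both solutions satisfy the energy inequality.*

Weak solutions are defined in Section 2.1. The full statement is Theorem 6.1.

### 1.3. Mathematical significance & novelties

*Approximation.* We never solve an equation on a moving domain. The only existence theorem we use is the classical one, in a fixed container with a prescribed bounded force. We attach the mass of the shell to a massless elastic surface by stiff springs, an idea from the numerical method of Kim and Peskin [15]. The force on the fluid is then continuous in time, so it can be frozen over short intervals. A second delayed force cancels the viscosity outside the shell in case (E). Filling the exterior with an artificial fluid, and preventing leakage by an artificial pressure, follows [9].

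*The undamped nonlinear energy.* We need strong convergence of $\nabla^2X$. As in [1, 2] it comes from monotonicity, but there the viscosity of the solid controls its velocity. Here we use two other facts. The total momentum of fluid and shell is compact in $L^2H^{-1}$, even across contact. The shell velocity is the trace of an $H^1$ field, so the required test function has an extension whose time derivative is bounded in $L^2H^1$.

*The pressure.* We exclude concentration at the shell by a test function of Kukučka's type [23], as in [3]. The exponent $\frac{12}7$ arises there because the shell velocity is extended constantly along the normal, which controls it only up to $L^4$. We use coordinates that average the shell at the scale of the distance from it. Their velocity lies in $L^6$, and $\gamma>\frac32$ suffices.

### 1.4. Outline of the paper

Section 2 defines weak solutions and collects the geometry. Section 3 constructs approximate solutions, and Section 4 proves a compactness statement. We apply it in Section 5 to solve the problem with artificial pressure, and again in Section 6 to remove that pressure.

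**Remark 1.2.** The theorem has the following limits. It requires $q>2$, so it does not cover Koiter's energy without an additional term. It does not reach the exponents of [12, 18]. In case (I) we show that the contact reaction is carried by the contact set and has no resultant force or torque. We neither derive a constitutive law for it nor estimate the size of that set.

## 2. Preliminaries

We write $\mathscr R_\varepsilon$ for mollification in $x$ with an even, nonnegative kernel supported in $B_\varepsilon$. Fluid quantities are extended by zero outside $U$.

### 2.1. Formal a priori estimates & weak solutions

Testing (1.1) with $u$ and (1.2) with $\partial_tX$ makes the interface terms cancel. This gives the energy balance in (O4) below. Testing with a pair $(\varphi,\varphi\circ X)$ gives the weak formulation.

Let $\mathcal A$ be the $C^1$-closure of the set of embeddings of $M$ into $U$. For $X\in\mathcal A$ and $x\notin X(M)$, let $\chi_X(x)$ be the modulus of the winding number of $X$ around $x$. It is locally constant in $(X,x)$, so it takes the values $0$ and $1$. Put $\Omega_X=\{\chi_X=1\}$. The *contact set* of a time-dependent deformation is
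$$\mathcal C(X)=\{(t,x):\ x\in X(t,M),\ \text{and } x\in\partial U \text{ or } x\text{ has at least two preimages}\}.$$
A field $\varphi\in C_c^\infty([0,T)\times U;\mathbb R^3)$ is *admissible* if $\mathbb D\varphi=0$ near $\mathcal C(X)$. This is modelled on the test functions for rigid bodies in [7]. Before the first contact every $\varphi$ is admissible.

It is convenient to allow an artificial pressure and a regularized energy from the start. Fix $\beta>\max\{\gamma,4\}$ and put
$$p_\delta(\varrho)=a\varrho^\gamma+\delta\varrho^\beta,\qquad P_\delta(\varrho)=\frac{a\varrho^\gamma}{\gamma-1}+\frac{\delta\varrho^\beta}{\beta-1}.$$
The energies $K_\kappa$ are defined in (3.1), and $K_0=K$. For a deformation $Y$, a shell velocity $V$ and a viscous stress $G$, set
$$\begin{aligned}\mathcal F[\varphi]={}&\int_0^T\!\!\int_U\big(\varrho u\cdot\partial_t\varphi+\varrho u\otimes u:\nabla\varphi+p_\delta(\varrho)\operatorname{div}\varphi-G:\nabla\varphi\big)+\int_U m_0\cdot\varphi(0)\\&+\int_0^T\Big(\int_MV\cdot\partial_t(\varphi\circ Y)-K_\kappa'(Y)[\varphi\circ Y]\Big)+\int_MV_0\cdot(\varphi\circ Y)(0),\end{aligned}$$
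$$E(t)=\int_U\Big(\frac12\varrho|u|^2+P_\delta(\varrho)\Big)+\frac12\|V\|^2_{L^2}+K_\kappa(Y).$$

**Definition 2.1.** A weak solution of (I) on $[0,T)$ is a triple $(X,\varrho,u)$ with
$$X\in L^\infty W^{2,q}\cap W^{1,\infty}L^2,\qquad 0\le\varrho\in C_wL^\gamma,\qquad u\in L^2H_0^1(U)$$
on compact time intervals, and with the following properties. In $\mathcal F$ and $E$ we take $Y=X$, $V=\partial_tX$, $V_0=X_1$, $G=S(\mathbb Du)$ and $\kappa=\delta=0$.

- **(O1)** $X(t)\in\mathcal A$ for all $t$, $X(0)=X_0$, and $\partial_tX=u\circ X$.
- **(O2)** For all $\psi\in C_c^\infty([0,T)\times\mathbb R^3)$,
$$\iint\Big(b(\varrho)(\partial_t\psi+u\cdot\nabla\psi)+\big(b(\varrho)-\varrho b'(\varrho)\big)\psi\operatorname{div}u\Big)+\int b(\varrho_0)\psi(0)=0. \tag{2.1}$$
This holds for $b(z)=z$, and for all $b\in C^1$ with $b(0)=0$ and $b'(z)=0$ for large $z$. Moreover, the shell is impermeable: $\chi_X\varrho$ solves the continuity equation with datum $\chi_{X_0}\varrho_0$.
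- **(O3)** $\mathcal F[\varphi]=0$ for all admissible $\varphi$.
- **(O4)** $E(t)+\int_0^t\!\int G:\mathbb Du\le E_0$ for a.e. $t$.

For (E) we take $U=\mathbb R^3$ and $G=\chi_XS(\mathbb Du)$. We require in addition that each $X(t)$ is an embedding and that $\varrho=0$ outside $\Omega_{X(t)}$. The velocity is then only defined in $\Omega_X$, with $u\in L^2H^1(\Omega_X)$.

### 2.2. Geometry

The lower bound on $J$ in the next lemma is due to Healey and Krömer [11].

**Lemma 2.2.** *For each $L$ there are $C,c,r>0$ such that $\|X\|_{L^2}+K(X)\le L$ implies*
$$\|X\|_{W^{2,q}}\le C,\qquad J(\nabla X)\ge c,\qquad |X(y)-X(y')|\ge c|y-y'|\ \text{ if }|y-y'|\le2r. \tag{2.2}$$
*For two such maps and $v\in H^1(\mathbb R^3)$,*
$$\begin{gathered}\|v\circ X\|_{H^{1/2}}\le C\|v\|_{H^1},\qquad \|v\circ X\|_{L^2}\le C\|v\|_{H^{3/4}},\\ \|v\circ X-v\circ X'\|_{L^2}\le C\|X-X'\|_\infty^{1/7}\|v\|_{H^1}.\end{gathered} \tag{2.3}$$

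*Proof.* By (W2), $X$ is bounded in $W^{2,q}\subset C^{1,\vartheta}$, where $\vartheta=1-\frac2q$. Thus $J(y')\le J(y)+C|y-y'|^\vartheta$. Since $\alpha\vartheta\ge2$, the bound on $\int J^{-\alpha}$ keeps $J(y)$ away from zero. Taylor's formula gives the rest of (2.2).

Hence $X$ maps discs of a fixed size onto Lipschitz graphs in a bi-Lipschitz way, and the first two bounds in (2.3) are the trace theorem. Splitting $v=\mathscr R_sv+(v-\mathscr R_sv)$ bounds the last difference by $C(\|X-X'\|_\infty s^{-3/2}+s^{1/4})\|v\|_{H^1}$. Take $s=\|X-X'\|_\infty^{4/7}$. ∎

By (2.2), $\mathcal C(X)$ is closed. If $Y_n\to X$ in $C([0,T];C^1)$ with bounded energy, then every neighbourhood of $\mathcal C(X)$ contains $\mathcal C(Y_n)$ for large $n$.

### 2.3. Test functions near the shell

Fix $s$ with $\max\{3,q\}<s<\frac32q$. Let $\mathcal V(Y)$ be the set of all
$$\varphi\in L^\infty W^{2,s}(U)\cap H^1(0,T;H^1(U))$$
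with compact support in $((0,T)\times U)\setminus\mathcal C(Y)$, such that $(\mathscr R_\varepsilon\varphi)\circ Y$ stays bounded in $L^\infty W^{2,q}(M)$ as $\varepsilon\to0$.

For these fields, $\mathscr R_\varepsilon\varphi\to\varphi$ in $L^\infty W^{1,\infty}\cap H^1H^1$, and the traces converge weakly$^*$ in $L^\infty W^{2,q}$. It follows that
$$\partial_t(\varphi\circ Y)=(\partial_t\varphi)\circ Y+(\nabla\varphi\circ Y)\,\partial_tY, \tag{2.4}$$
and that (O3) extends to $\varphi\in\mathcal V(X)$.

For a function $f$ on a chart of $M$ define
$$\mathcal Ef(y,z)=\int_{\mathbb R^2}\omega(w)f(y-zw)\,dw,$$
where $\omega$ is a radial mollifier supported in the unit disc. Then $\mathcal Ef(\cdot,0)=f$. On smaller boxes,
$$\begin{gathered}\|\mathcal Ef\|_{W^{1,\infty}}\le C\|f\|_{W^{1,\infty}},\qquad\|\mathcal Ef\|_{H^1}\le C\|f\|_{H^{1/2}},\\ \|\mathcal Ef\|_{W^{2,s}}\le C\|f\|_{W^{2,q}},\qquad |\nabla^2\mathcal Ef(y,z)|\le C\mathcal M(\nabla^2f)(y),\end{gathered} \tag{2.5}$$
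where $\mathcal M$ is the maximal function. The second bound follows from Plancherel's theorem. The others hold because the derivatives of $\mathcal Ef$ are weighted averages of those of $f$ over discs of radius $|z|$. For the third, use
$$\|\nabla^2\mathcal Ef(\cdot,z)\|_{L^s}\le C|z|^{2/s-2/q}\|\nabla^2f\|_{L^q}$$
and $s<\frac32q$.

**Lemma 2.3.** *Let $Y_n\to X$ in $C([0,T];C^1)$, with $K(Y_n(t))$ bounded and $\partial_tY_n$ bounded in $L^2H^{1/2}$. Suppose $0<t_0<T$ and $(t_0,X(t_0,y_0))\notin\mathcal C(X)$. Then there are a unit vector $e$ and a box $Q$ around $(t_0,y_0,0)$ such that, for large $n$, the maps $\Psi_n=\mathcal EY_n+ze$ have the following properties.*

*(a) Each $\Psi_n(t,\cdot)$ is a $C^1$-diffeomorphism of the spatial box onto a subset of $U$, with uniformly bounded inverse. The shell meets this subset only in the sheet $z=0$. The coordinate $z$ satisfies $e\cdot\nabla_xz\ge\frac12$, and $\partial_t\Psi_n$ is bounded in $L^2H^1$.*

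*(b) Let $\theta\in C_c^\infty(Q)$, and let $f_n$ be bounded in $L^\infty W^{2,q}\cap H^1(0,T;H^{1/2})$. Then $\varphi_n=(\theta\,\mathcal Ef_n)\circ\Psi_n^{-1}$ belongs to $\mathcal V(Y_n)$. Moreover,*
$$\varphi_n\circ Y_n=\theta|_{z=0}f_n,\qquad \|\varphi_n\|_{L^\infty W^{1,\infty}}\le C\|f_n\|_{L^\infty W^{1,\infty}},\qquad\|\partial_t\varphi_n\|_{L^2H^1}\le C .$$

*Proof.* Let $e$ be normal to the range of $F_0=\nabla X(t_0,y_0)$. Since $\omega$ is even, $|\partial_z\mathcal EY_n|$ is bounded by the oscillation of $\nabla Y_n$. On a small box, $\nabla\Psi_n$ is therefore as close as we like to the invertible matrix $(F_0,e)$. The point $X(t_0,y_0)$ has only one preimage, so after shrinking the box no other part of the shell enters its image. With (2.5) this proves (a).

For (b) put $\Theta=\theta\,\mathcal Ef_n$. Then
$$\nabla\varphi_n\circ\Psi_n=\nabla\Theta\,(\nabla\Psi_n)^{-1},\qquad\partial_t\varphi_n\circ\Psi_n=\partial_t\Theta-\nabla\Theta\,(\nabla\Psi_n)^{-1}\partial_t\Psi_n. \tag{2.6}$$
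The first expression is bounded in $L^\infty W^{1,s}$. Since $s>3$, it is a multiplier on $H^1$, which gives the stated bounds.

Finally, (2.5) gives $|\nabla^2\varphi_n|\circ\Psi_n\le\Gamma(t,y)$ for some $\Gamma\in L^\infty L^q$. Hence $|\nabla^2\mathscr R_\varepsilon\varphi_n|\circ Y_n\le C\mathcal M\Gamma$, and $\varphi_n\in\mathcal V(Y_n)$. ∎

## 3. The regularized system

In this section we fix a smooth bounded container $U$ and parameters $\delta>0$ and $\sigma\in(0,1]$. We replace the fluid data by
$$\varrho_0^\delta=\min\{\varrho_0,\delta^{-1/(2\beta)}\},\qquad m_0^\delta=\varrho_0^\delta\,m_0/\varrho_0 .$$
Their energy $E_\delta$, computed with $P_\delta$, tends to $E_0$ as $\delta\to0$.

We use the following classical result; see [10] and [20, Theorem 7.7 and Section 7.12]. For data of finite energy and a prescribed force $f\in L^\infty$ on the right-hand side of the momentum equation, the Navier–Stokes system in $U$ with pressure $p_\delta$ and no-slip conditions has a weak solution. This solution satisfies (2.1) and the energy inequality with work term $\iint f\cdot u$. Density and momentum are weakly continuous in time. By lower semicontinuity the energy inequality holds at every time, so such solutions can be concatenated.

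### 3.1. Definition of the regularized system

*The viscosity.* For symmetric matrix fields put $\langle A,B\rangle=\int_{\mathbb R^3}S(A):B$. For $X\in\mathcal A$ define
$$\mathcal T_XA=(1-\sigma)\mathscr R_\sigma(\zeta_X\mathscr R_\sigma A),\qquad\zeta_X=\min\Big\{1,\ \sigma^{-1}\big(\operatorname{dist}(\cdot,\Omega_X\cup X(M))-2\sigma\big)_+\Big\}.$$
This operator is self-adjoint for $\langle\cdot,\cdot\rangle$ and satisfies $0\le\mathcal T_X\le1-\sigma$. It depends continuously on $X$ in operator norm. The field $\mathcal T_XA$ vanishes in $\Omega_X$ and does not depend on the values of $A$ there. We replace the viscous stress by $S((1-\mathcal T_X)\mathbb Du)$. The choice $\sigma=1$ gives (I), and the limit $\sigma\to0$ will give (E).

*The energy.* Take $r$ from Lemma 2.2 for maps into $U$ with $K\le E_\delta+1$. Let $d_U$ be smooth on $\overline U$ and comparable to the distance from $\partial U$. For $\kappa>0$ put
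$$K_\kappa(Y)=K(Y)+\frac\kappa2\|(1-\Delta)^2Y\|_{L^2}^2+\kappa\mathcal B(Y), \tag{3.1}$$
$$\mathcal B(Y)=\iint_{|y-y'|\ge r}|Y(y)-Y(y')|^{-4}+\int_Md_U(Y)^{-4}.$$
The set $\mathcal K=\{K_\kappa\le E_\delta+1\}$ is compact in $C^2$. It consists of embeddings into $U$: by (2.2) a double point has $|y-y'|>2r$, and then $\mathcal B=\infty$; the same happens if the shell meets $\partial U$. Consequently $K'+\kappa\mathcal B'$ is bounded in $(H^3)^*$ on $\mathcal K$, by a constant $C(\kappa)$.

*The scheme.* Let $V_N$ be the space of vector fields spanned by the first $N$ eigenfunctions of $-\Delta$ on $M$, and let $P_N$ be the orthogonal projection onto it. We seek the position $Y(t)\in V_N$ of the elastic surface and the position $Z(t)\in V_N$ of its mass. With a spring constant $\Lambda$, define $g\in V_N$ by
$$\int_Mg\cdot\xi=\Lambda\int_M(Z-Y)\cdot\xi-K_\kappa'(Y)[P_N\xi].$$
Let $t_j=jh$, $Y_j=Y(t_j)$ and $g_j=g(t_j)$. Let $\bar u_{j-1}$ be the time average of $u$ over $(t_{j-1},t_j)$, with $\bar u_{-1}=0$. On $(t_j,t_{j+1})$ we solve the fluid equations with the bounded force $f_j$ given by
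$$\int_Uf_j\cdot\varphi=\int_Mg_j\cdot(\mathscr R_\varepsilon\varphi)\circ Y_j+\langle\mathcal T_{Y_j}\mathbb D\bar u_{j-1},\mathbb D\varphi\rangle. \tag{3.2}$$
We then define $Y$ and $Z$ on this interval by
$$\partial_tY=P_N\big((\mathscr R_\varepsilon u)\circ Y_j\big),\qquad\partial_t^2Z=\Lambda(Y-Z). \tag{3.3}$$
The initial values are $Z(0)=Y(0)$ and $\partial_tZ(0)=V_0=P_NX_1$. In $\mathcal F$ and $E$ we take
$$V=\partial_tZ,\qquad G=S\big(\mathbb Du-\mathcal T_{Y_j}\mathbb D\bar u_{j-1}\big).$$

### 3.2. Existence and a priori estimates

**Proposition 3.1.** *For each large $n$ one can choose $\kappa,\varepsilon,h\le\frac1n$, $N\ge n$, $\Lambda=n$, and $Y(0)$ within $\frac1n$ of $X_0$ in $W^{2,q}$, such that the scheme is defined on $[0,n]$ and has the following properties. First, $\|Y(t)-Y_j\|_\infty\le\frac1n$ on each step. Second,*
$$E(t)+\frac\Lambda2\|Z-Y\|_{L^2}^2+\int_0^t\langle(1-\mathcal T_Y)\mathbb Du,\mathbb Du\rangle\le E_\delta+\frac1n. \tag{3.4}$$
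*Third, if $\varphi$ is smooth or lies in $\mathcal V(Y)$, has compact support in $[0,n)\times U$, and satisfies $\varphi\circ Y\in L^\infty H^4$, then*
$$|\mathcal F[\varphi]|\le\frac1n\int_0^n\Big(\|\varphi\|_{W^{1,\infty}}+\kappa^{1/2}\|\varphi\circ Y\|_{H^4}\Big)dt. \tag{3.5}$$

*Proof.* We choose the parameters in order. First approximate $X_0$ by a smooth embedding. Next take $\kappa$ so small that the two extra terms in (3.1) are small for it. Then take $N$ so large that its projection $Y(0)$ is close to it in $H^4$. In this way the initial energy is at most $E_\delta+\frac1{2n}$. Enlarging $N$, we also have on $\mathcal K$
$$\big|K_\kappa'(Y)[(1-P_N)\xi]\big|\le C(\kappa)\|(1-P_N)\xi\|_{H^3}\le\tfrac1n\kappa^{1/2}\|\xi\|_{H^4}\qquad(Y\in V_N). \tag{3.6}$$
The quadratic term in (3.1) does not contribute here, because $P_N$ commutes with $\Delta$. From now on, constants may depend on all parameters except $\varepsilon$ and $h$.

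Suppose that (3.4) holds up to $t_j$. Then $Y_0,\dots,Y_j\in\mathcal K$ and $g_0,\dots,g_j$ are bounded. Carry out the next step. Since $g_i\in V_N$, the work of the first force in (3.2) is $\int_Mg_i\cdot\partial_tY$. For the second force use
$$\langle\mathcal TA,B\rangle\le\tfrac12\langle\mathcal TA,A\rangle+\tfrac12\langle\mathcal TB,B\rangle$$
and Jensen's inequality. Summing the energy inequalities of the fluid gives, for $t\le t_{j+1}$,
$$\Big[\int_U\Big(\tfrac12\varrho|u|^2+P_\delta(\varrho)\Big)\Big]_0^t+\int_0^t\langle(1-\widetilde{\mathcal T})\mathbb Du,\mathbb Du\rangle\le\int_0^t\!\!\int_M\tilde g\cdot\partial_tY. \tag{3.7}$$
On the $i$-th step, $\tilde g=g_i$. The operator $\widetilde{\mathcal T}$ equals $\frac12(\mathcal T_{Y_i}+\mathcal T_{Y_{i+1}})$ for $i<j$, and $\mathcal T_{Y_j}$ for $i=j$.

We have $1-\widetilde{\mathcal T}\ge\sigma$, and $\|\partial_tY\|_{L^2}\le C\|\nabla u\|_{L^2}$ by (2.3). Thus (3.7) gives $\int_0^t\|\nabla u\|_{L^2}^2\le C$. Hence $Y$ and $Z$ move by at most $Ch^{1/2}$ in each step. For small $h$, $Y$ stays in a compact neighbourhood of $\mathcal K\cap V_N$ on which $K_\kappa$ is $C^1$. It follows that $\tilde g-g$ and $\widetilde{\mathcal T}-\mathcal T_Y$ tend to zero uniformly as $h\to0$.

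By (3.3),
$$\frac d{dt}\Big(K_\kappa(Y)+\frac\Lambda2\|Z-Y\|^2_{L^2}+\frac12\|\partial_tZ\|_{L^2}^2\Big)=-\int_Mg\cdot\partial_tY .$$
Adding this to (3.7) proves (3.4) up to $t_{j+1}$, provided $h$ is below a threshold independent of $j$. This closes the induction.

For (3.5), test the momentum equation of the fluid with $\varphi$. Replacing $\int_Mg_j\cdot(\mathscr R_\varepsilon\varphi)\circ Y_j$ by $\int_Mg\cdot\varphi\circ Y$ costs at most $\frac1n\|\varphi(t)\|_{W^{1,\infty}}$, if $\varepsilon$ and $h$ are small. Now use $\Lambda(Z-Y)=-\partial_t^2Z$, integrate by parts in time, and apply (3.6). ∎

## 4. Compactness

Fix $T<\infty$ and a smooth bounded domain $U$. Consider tuples $(Y_n,V_n,\varrho_n,u_n,G_n)$ with parameters $0\le\kappa_n\to0$ and $\delta_n\to\delta\ge0$. Write $p_n=p_{\delta_n}(\varrho_n)$, and define the total momentum by
$$\mathfrak m_n[v]=\int_U\varrho_nu_n\cdot v+\int_MV_n\cdot v\circ Y_n .$$
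We assume that the initial deformations, shell velocities, densities and momenta converge in $C^1$, $L^2$, $L^\gamma$ and $L^1$ respectively. Our further assumptions are these.

- **(A1)** $Y_n(t)\in\mathcal A$. The energies $E_n$ are bounded in $L^\infty(0,T)$, $u_n$ is bounded in $L^2H_0^1$, and $G_n$ is bounded in $L^2L^2$.
- **(A2)** $(\varrho_n,u_n)$ satisfies (2.1).
- **(A3)** $\partial_tY_n$ is bounded in $L^2H^{1/2}$. Moreover $\partial_tY_n-u_n\circ Y_n\to0$ in $L^2L^2$, and $V_n-\partial_tY_n\rightharpoonup0$.
- **(A4)** $\partial_t\mathfrak m_n$ is bounded in $L^2H^{-6}(U)$.
- **(A5)** For all $\varphi$ that are admissible for $Y_n$ or lie in $\mathcal V(Y_n)$,
$$|\mathcal F_n[\varphi]|\le o(1)\sup_t\big(\|\varphi\|_{W^{1,\infty}}+\kappa_n^{1/2}\|\varphi\circ Y_n\|_{H^4}\big).$$
The last term is omitted if $\kappa_n=0$.

By (A1), (A3) and Lemma 2.2, a subsequence of $Y_n$ converges in $C([0,T];C^1)$ to some $X$. Let $\mathcal O$ be the complement of the moving shell $\{(t,X(t,y))\}$ in $(0,T)\times U$. It is open and has full measure. The last assumption is:

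- **(A6)** On each cylinder compactly contained in $\mathcal O$, one of the following holds for all large $n$. Either $\varrho_n=0$, or the momentum equation holds with stress $S(\mathbb Du_n)-p_nI$ and a force bounded in $L^2$.

**Proposition 4.1.** *Let $\gamma>\frac32$. Along a subsequence, $\varrho_n\to\varrho$ in $L^1$, $u_n\rightharpoonup u$ and $G_n\rightharpoonup G$. The limit satisfies (O1) and (2.1). It also satisfies (O3), with pressure $p_\delta(\varrho)$, stress $G$ and $\kappa=0$.*

The proof occupies the rest of this section. We pass to subsequences without comment.

### 4.1. The total momentum

By (A3) and (2.3), $V_n\rightharpoonup\partial_tX=u\circ X$. The continuity equation gives $\varrho_n\to\varrho$ in $C_wL^\gamma$. Since $\gamma>\frac65$, this implies $\varrho_nu_n\rightharpoonup\varrho u$.

The sequence $\varrho_nu_n$ is bounded in $L^2L^{6\gamma/(\gamma+6)}$, and $\frac{6\gamma}{\gamma+6}>\frac65$. With (2.3), it follows that $\mathfrak m_n$ is bounded in $L^2H^{-\tau}(\mathbb R^3)$ for some $\tau<1$. By (A4) and the Aubin–Lions lemma,
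$$\mathfrak m_n\to\mathfrak m\quad\text{in }L^2H^{-1}(U),\qquad\mathfrak m[v]=\int_U\varrho u\cdot v+\int_M\partial_tX\cdot v\circ X. \tag{4.1}$$
By (2.4) and (A3), the space-time inertial terms in $\mathcal F_n[\varphi]$ add up to
$$\int_0^T\mathfrak m_n\big[\partial_t\varphi+(u_n\cdot\nabla)\varphi\big]\,dt+o(1)\|\nabla\varphi\|_\infty. \tag{4.2}$$
For smooth $\varphi$ they therefore converge to the corresponding terms of the limit. This holds whether or not contact occurs.

### 4.2. Strong convergence of the deformation

Write $L_n=(1-\Delta)^2Y_n$ if $\kappa_n>0$, and $L_n=0$ otherwise. The sequence $\kappa_n^{1/2}L_n$ is bounded in $L^\infty L^2$. Interpolation between $H^2$ and $H^4$ gives
$$\kappa_n^{1/2}\|Y_n\|_{L^\infty H^3}\to0, \tag{4.3}$$
where the left-hand side is read as zero if $\kappa_n=0$.

**Lemma 4.2.** *Locally in the set $\{(t,y):0<t<T,\ (t,X(t,y))\notin\mathcal C(X)\}$ we have $\nabla^2Y_n\to\nabla^2X$ in $L^q$ and $\kappa_n^{1/2}L_n\to0$ in $L^2$.*

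*Proof.* Take a box from Lemma 2.3 and $0\le\theta\in C_c^\infty(Q)$, and put $\psi=\theta|_{z=0}$. Let $X_n^*$ be the mollification of $X$ in the chart at scale $\kappa_n^{1/8}$, with $X_n^*=X$ if $\kappa_n=0$. Then $\kappa_n^{1/2}\|X_n^*\|_{L^\infty H^4}\to0$.

Apply Lemma 2.3(b) with $f_n=Y_n-X_n^*$. We obtain $\varphi_n\in\mathcal V(Y_n)$ with trace $\xi_n=\psi(Y_n-X_n^*)$, such that
$$\varphi_n\to0\ \text{ in }L^\infty W^{1,\infty},\qquad\partial_t\varphi_n\rightharpoonup0\ \text{ in }L^2H_0^1 .$$
By (A5), $\mathcal F_n[\varphi_n]\to0$. The inertial terms tend to zero by (4.1) and (4.2). The pressure and viscous terms tend to zero because $p_n$ and $G_n$ are bounded in $L^1$. Hence
$$\int_0^TK_{\kappa_n}'(Y_n)[\xi_n]\,dt\to0 .$$

On $\operatorname{supp}\psi$ the shell stays at a positive distance from $\partial U$ and from the points $Y_n(t,y')$ with $|y-y'|\ge r$. So the barrier contributes $O(\kappa_n)$. By (4.3), the quadratic term contributes $\kappa_n\iint\psi|L_n|^2+o(1)$. Next, $D_FW$ is bounded in $L^1$ and $\nabla\xi_n\to0$ uniformly. Finally, $\nabla^2\xi_n-\psi\nabla^2(Y_n-X)\to0$ in $L^q$. Therefore
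$$\iint\psi\,D_HW(y,\nabla Y_n,\nabla^2Y_n)\cdot\nabla^2(Y_n-X)+\kappa_n\iint\psi|L_n|^2\to0 .$$
By dominated convergence, $D_HW(y,\nabla Y_n,\nabla^2X)$ converges strongly in $L^{q/(q-1)}$. Its integral against $\psi\nabla^2(Y_n-X)$ thus tends to zero. Subtracting it and using (W3) proves the claim. ∎

### 4.3. Equiintegrability of the pressure

**Lemma 4.3.** *In the situation of Lemma 2.3 let $0\le\theta\in C_c^\infty(Q)$. Then, for small $\ell>0$,*
$$\limsup_{n\to\infty}\iint_{\{|z|<\ell\}}(\theta\circ\Psi_n^{-1})\,p_n\,dx\,dt\le C\big(\ell^{1/2}+\ell^{\frac23-\frac1\gamma}\big).$$

*Proof.* Let $H$ be smooth, odd and nondecreasing, with $H(z)=z$ on $[-1,1]$ and $H'=0$ outside $[-2,2]$. Consider
$$\varphi_n=\big(\theta\,\ell H(z/\ell)\,e\big)\circ\Psi_n^{-1}.$$
By Lemma 2.3(b) with $f_n=e$, this field lies in $\mathcal V(Y_n)$. It vanishes on the shell, so the shell terms in $\mathcal F_n[\varphi_n]$ are zero.

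Let $N_n(t)$ be the layer $\{|z|<2\ell\}$, whose volume is $O(\ell)$. Put $w_n=\partial_t\Psi_n\circ\Psi_n^{-1}$. This field is bounded in $L^2L^6$ by Lemma 2.3(a). From (2.6),
$$|\nabla\varphi_n|\le C(\ell+1_{N_n}),\qquad|\partial_t\varphi_n|\le C(\ell+1_{N_n})(1+|w_n|),$$
$$\operatorname{div}\varphi_n\ge\tfrac12(\theta\circ\Psi_n^{-1})1_{\{|z|<\ell\}}-C\ell .$$
In (A5), the viscous term is $O(\ell^{1/2})$. On the support of $\varphi_n$, the inertial terms are bounded by $C\ell$ plus a multiple of
$$\int_0^T\!\!\int_{N_n}\varrho_n|u_n|\,(1+|u_n|+|w_n|)\le C\ell^{\frac23-\frac1\gamma}\int_0^T\|\varrho_n\|_{L^\gamma}\|u_n\|_{L^6}\big(1+\|u_n\|_{L^6}+\|w_n\|_{L^6}\big).$$
The last integral is bounded, and the claim follows. ∎

### 4.4. The effective viscous flux and strong convergence of the density

This step is classical. Its local form near a moving boundary goes back to [7] and is used in [3].

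Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Bars denote weak limits. By (A6), two interior results for $\gamma>\frac32$ apply in $\mathcal O$; see [8, Chapters 5 and 6] and [20, Chapter 7]. First, $p_n\varrho_n^\epsilon$ is bounded in $L^1_{loc}(\mathcal O)$ for some $\epsilon>0$. Second,
$$\overline{pT_k}-\overline p\,\overline{T_k}=(\lambda+2\mu)\big(\overline{T_k\operatorname{div}u}-\overline{T_k}\operatorname{div}u\big). \tag{4.4}$$
Both are trivial where $\varrho_n=0$. The first gives $p_n-p_\delta(\varrho_n)\to0$ in $L^1_{loc}(\mathcal O)$. Since $\mathcal O$ has full measure, (4.4) holds a.e. in $(0,T)\times U$.

We have
$$a|T_k(\varrho_n)-T_k(\varrho)|^{\gamma+1}\le\big(p_\delta(\varrho_n)-p_\delta(\varrho)\big)\big(T_k(\varrho_n)-T_k(\varrho)\big).$$
As $p_\delta$ is convex and $T_k$ is concave, the weak limit of the right-hand side is at most the left-hand side of (4.4). In particular that side is nonnegative. Integrating and using the $L^2$ bound on $\operatorname{div}u_n$ gives
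$$\limsup_n\|T_k(\varrho_n)-T_k(\varrho)\|_{L^{\gamma+1}}^{\gamma+1}\le C\limsup_n\|T_k(\varrho_n)-T_k(\varrho)\|_{L^2}.$$
So these norms are bounded uniformly in $k$. Since $\gamma+1>2$, Feireisl's renormalization lemma [8, Proposition 6.3] shows that $(\varrho,u)$ satisfies (2.1). To include the initial term, extend $\varrho_n$ to negative times by its initial value and $u_n$ by zero.

Put $B_k(z)=z\int_1^zT_k(\tau)\tau^{-2}d\tau$. It is a linear function plus a bounded one, and it can be used in (2.1) by approximation near $z=0$. Comparing the equations for $\varrho_n$ and $\varrho$ and using (4.4), we get for a.e. $t$
$$\int_U\big(\overline{B_k}-B_k(\varrho)\big)(t)\le\int_0^t\!\!\int_U\big(T_k(\varrho)-\overline{T_k}\big)\operatorname{div}u .$$
The difference $T_k(\varrho)-\overline{T_k}$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}$. So the right-hand side vanishes as $k\to\infty$. Thus $\overline{\varrho\log\varrho}=\varrho\log\varrho$, and $\varrho_n\to\varrho$ in $L^1$.

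It follows that $p_n\to p_\delta(\varrho)$ in $L^1_{loc}(\mathcal O)$. For large $n$, the layers in Lemma 4.3 contain a fixed neighbourhood of the corresponding part of the limit shell. Letting $\ell\to0$, we conclude that
$$p_n\to p_\delta(\varrho)\quad\text{in }L^1_{loc}\big(((0,T)\times U)\setminus\mathcal C(X)\big). \tag{4.5}$$

### 4.5. Proof of Proposition 4.1

Let $\varphi$ be admissible for $X$, so that $\mathbb D\varphi=0$ on an open neighbourhood $\mathcal N$ of $\mathcal C(X)$. Then $\varphi$ is admissible for $Y_n$ when $n$ is large. By the chain rule and the Gagliardo–Nirenberg inequality,
$$\|(1-\Delta)^2(\varphi\circ Y_n)-(\nabla\varphi\circ Y_n)L_n\|_{L^2}\le C(1+\|Y_n\|_{H^3})\qquad(\kappa_n>0). \tag{4.6}$$
In particular (A5) gives $\mathcal F_n[\varphi]\to0$.

We pass to the limit term by term. The pressure and elastic integrands are bounded in $L^\infty L^1$, so a short interval near $t=0$ can be neglected.

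- The inertial terms converge by Section 4.1. The viscous and initial terms converge by assumption.
- The pressure term converges by (4.5), because $\operatorname{div}\varphi=0$ in $\mathcal N$.
- In $\mathcal N$, the matrix $\nabla\varphi$ is skew and locally constant in $x$. By (W1), the integrand of $K'(Y_n)[\varphi\circ Y_n]$ vanishes wherever $(t,Y_n)\in\mathcal N$. Elsewhere it converges by Lemma 4.2 and (W3).
- By (4.3) and (4.6), the quadratic term equals $\kappa_n\iint L_n\cdot(\mathbb D\varphi\circ Y_n)L_n+o(1)$. It tends to zero by Lemma 4.2.
- In the barrier, consider pairs with $|y-y'|\ge r$ whose images are sufficiently close. For large $n$, the segment between these images lies in $\mathcal N$. Hence $(Y_n-Y_n')\cdot(\varphi(Y_n)-\varphi(Y_n'))=0$, where primes denote evaluation at $y'$. The remaining pairs and the wall term contribute $O(\kappa_n)$.

Thus $\mathcal F[\varphi]=0$. ∎

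## 5. The system with artificial pressure

**Theorem 5.1.** *Let $\delta>0$ and $\sigma\in(0,1]$. There is a triple $(X,\varrho,u)$ on $[0,\infty)$ that satisfies (O1)–(O4) with pressure $p_\delta$, data $(\varrho_0^\delta,m_0^\delta)$, initial energy $E_\delta$ and stress*
$$G=S\big((1-\mathcal T_X)\mathbb Du\big).$$
*Moreover, $\partial_t\mathfrak m$ is bounded in $L^2(0,T;H^{-6})$ by a constant depending only on $T$, $U$, $\sigma$ and an upper bound for $E_\delta$.*

*Proof.* We check (A1)–(A6) for the sequence from Proposition 3.1, on each bounded time interval.

Conditions (A1), (A2) and (A5) follow from (3.4), the construction and (3.5). Condition (A3) follows from (3.3), (2.3) and $\|Z_n-Y_n\|_{L^2}\le Cn^{-1/2}$. Here we use that $P_N$ is a contraction on $H^{1/2}$ and that $\|1-P_N\|_{H^{1/2}\to L^2}\to0$.

For (A4), use (3.5) with test functions $\psi(t)\varphi(x)$. Note that
$$|\mathcal B'(Y)[\varphi\circ Y]|\le C\mathcal B(Y)\|\nabla\varphi\|_\infty,\qquad\|\varphi\circ Y\|_{H^4}\le C\|\varphi\|_{C^4}(1+\|Y\|_{H^4}).$$
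This gives
$$\|\partial_t\mathfrak m_n\|_{H^{-6}}\le C\big(1+\|u_n\|_{H^1}+\|G_n\|_{L^2}\big),$$
and the resulting $L^2$ bound passes to the limit.

For (A6), the first force in (3.2) is supported in a shrinking neighbourhood of the shell. The second is bounded in $L^2$, because $\sigma$ is fixed.

Proposition 4.1 and a diagonal argument now give (O1), (2.1) and (O3). The limit stress has the stated form, since $\bar u_{j-1}$ and $u_n$ have the same weak limit and $\mathcal T_{Y_n}\to\mathcal T_X$. The terms in (3.4) are weakly lower semicontinuous after integration against a nonnegative function of time. This gives (O4).

It remains to prove impermeability. Let $N_X$ be the outer normal multiplied by $J(\nabla X)$. For $v\in H^1$ and smooth $\psi(x)$,
$$\int\chi_X\operatorname{div}v=\int_M(v\circ X)\cdot N_X,\qquad\frac d{dt}\int\chi_X\psi=\int_M(\psi\circ X)\,\partial_tX\cdot N_X .$$
These identities hold for the embeddings $Y_n$ and pass to the limit. Since $\partial_tX=u\circ X$, they show that
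$$\partial_t\chi_X+\operatorname{div}(\chi_Xu)=\chi_X\operatorname{div}u .$$
By the DiPerna–Lions commutator lemma [6], $(\partial_t+u\cdot\nabla)\mathscr R_\varepsilon\chi_X\to0$ in $L^2$. As $\varrho\in L^\infty L^\beta$ with $\beta>2$, we can test the continuity equation with $\psi\,\mathscr R_\varepsilon\chi_X$ and let $\varepsilon\to0$. Hence $\chi_X\varrho$ solves the continuity equation. ∎

## 6. The vanishing artificial pressure limit

**Theorem 6.1.** *Let $\gamma>\frac32$, let $W$ satisfy (W1)–(W3), and let the data be as in Section 1.2.*

*(a) Problem (I) has a weak solution on $[0,\infty)$ in the sense of Definition 2.1.*

*(b) Problem (E) has a weak solution on $[0,T_*)$ for some $T_*\in(0,\infty]$. If $T_*<\infty$, then $X(t)$ converges in $C^1$, as $t\to T_*$, to an immersion that is not injective.*

### 6.1. The immersed shell

Take $\sigma=1$ and $\delta_n\to0$, and consider the solutions of Theorem 5.1. They satisfy (A1)–(A6) with $\kappa_n=0$ and $V_n=\partial_tX_n$. Indeed, (A3) follows from (O1) and (2.3), and (A4) is part of Theorem 5.1. Condition (A5) holds with zero right-hand side, by Section 2.3.

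Proposition 4.1 and a diagonal argument give (O1), (2.1) and (O3), with $G=S(\mathbb Du)$ and pressure $a\varrho^\gamma$. Since $\chi_{X_n}\to\chi_X$ a.e., impermeability passes to the limit. Lower semicontinuity gives (O4). This proves (a).

### 6.2. The enclosed fluid

Take $\sigma_n=\delta_n\to0$, and let the container be the ball of radius $1/\delta_n$. By impermeability, the mass outside the shell is conserved. It is zero initially, so $\varrho_n=0$ outside $\Omega_{X_n}$.

The energy inequality bounds $\partial_tX_n$ in $L^\infty L^2$, and it bounds $K(X_n(t))$. By Lemma 2.2, a subsequence converges in $C([0,T];C^1)$ for every $T$. The limit $X(t)$ is an immersion for all $t$. Let $T_*>0$ be the first time at which it is not injective, with $T_*=\infty$ if there is none.

Fix $T<T_*$. For large $n$ and $t\le T$, the maps $X_n(t)$ lie in a $C^1$-compact set of embeddings into a fixed ball $U$. The domains $\Omega_{X_n(t)}$ are therefore uniformly Lipschitz.

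The operator $1-\mathcal T_{X_n}$ is the identity on fields supported in $\Omega_{X_n}$. On fields supported outside, it is a nonnegative contraction. Hence
$$\int_{\Omega_{X_n}}S(\mathbb Du_n):\mathbb Du_n+c\|G_n\|_{L^2}^2\le2\big\langle(1-\mathcal T_{X_n})\mathbb Du_n,\mathbb Du_n\big\rangle . \tag{6.1}$$
The first term alone is bounded by the dissipation without the factor $2$.

By Korn's inequality, and since the trace $\partial_tX_n$ is bounded in $L^2$, the sequence $u_n$ is bounded in $L^2H^1(\Omega_{X_n})$. Let $\tilde u_n$ be an extension of $u_n|_{\Omega_{X_n}}$ that is bounded in $L^2H_0^1(U)$. Because $\varrho_n$ vanishes outside $\Omega_{X_n}$, we may replace $u_n$ by $\tilde u_n$ in (O1), (2.1) and $\mathcal F_n$, keeping $G_n$ unchanged.

The new tuples satisfy (A1)–(A6). There is no contact before $T$, so (A4) follows directly from (O3). In (A6), the first alternative holds outside the shell and the second holds inside. Proposition 4.1 applies.

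It remains to identify $G$. Inside the shell, $G_n=S(\mathbb D\tilde u_n)$, so $G=S(\mathbb Du)$ there. Let $\Phi$ be a smooth symmetric matrix field with compact support in the space-time region outside the limit shell. Then $\mathcal T_{X_n}\Phi\to\Phi$ in $L^2$. By the Cauchy–Schwarz inequality for the form $\langle(1-\mathcal T_{X_n})\cdot,\cdot\rangle$,
$$\Big|\iint G_n:\Phi\Big|\le C\Big(\int_0^T\big\langle(1-\mathcal T_{X_n})\Phi,\Phi\big\rangle\,dt\Big)^{1/2}\to0 .$$
Thus $G=\chi_XS(\mathbb Du)$, and $\varrho=0$ outside $\Omega_X$. Lower semicontinuity of the energy and of the first term in (6.1) gives (O4).

Letting $T\uparrow T_*$ along a diagonal sequence proves (b). This completes the proofs of Theorems 6.1 and 1.1. ∎
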